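\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\res}{{\downarrow}}
\newcommand{\cO}{\mathcal{O}}

\title[Odd-degree characters and the exterior algebra]{Odd-degree characters of symmetric groups and the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Giannelli's theorem that the irreducible characters of $\fS_n$ of odd degree correspond canonically to the linear characters of a Sylow $2$-subgroup $P$, the correspondence being given by restriction when $n$ is a power of $2$. In that case the exterior algebra of the standard module is the regular module for $P$, and the result follows from the pigeonhole principle. The general case needs only the Murnaghan--Nakayama rule for a single cycle.
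\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with Sylow $2$-subgroup $P$, and write $\Irr_{2'}(G)$ for the set of its irreducible characters of odd degree. The McKay conjecture at the prime $2$, now a theorem of Malle and Sp\"ath \cite{MS}, says that $|\Irr_{2'}(G)|=|\Irr_{2'}(N_G(P))|$. For a few families of groups this equality comes from a bijection that can be defined without making choices. Solvable groups form one such family, by work of Isaacs \cite{I}.

Symmetric groups form another. Here $N_G(P)=P$, so the local side is the set $\Lin(P)$ of linear characters of $P$. The purpose of this note is to give a simpler proof of the following result of Giannelli \cite[Theorem 1.1]{G}, who attributes the uniqueness statement in part (ii) to Alperin.

\begin{teo}\label{thmA}
Let $P$ be a Sylow $2$-subgroup of $\fS_n$, where $n\geq 1$.
\begin{enumerate}
\item[(i)] There is a canonical bijection $\Irr_{2'}(\fS_n)\to\Lin(P)$, $\chi\mapsto\chi^*$.
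\item[(ii)] If $n$ is a power of $2$, then $\chi^*$ occurs exactly once in $\chi\res_P$, and every other irreducible constituent of $\chi\res_P$ has even degree.
\end{enumerate}
\end{teo}

As in \cite{G}, \emph{canonical} means that $\chi^*$ is determined by $\chi$ and $P$, with no auxiliary choices.

The proof of (ii) in \cite{G} is an induction along the iterated wreath product $P$. It uses the irreducible characters of wreath products, the Littlewood--Richardson rule, the hook formula, the Murnaghan--Nakayama rule and Macdonald's enumeration of the characters of odd degree \cite{Mac}. Part (i) is then deduced with the help of Olsson's proof of the McKay equality for $\fS_n$ \cite{O}. The later treatments in \cite{GKNT} and \cite{GV} take (ii) as an input.

Our proof of (ii) uses none of these tools, and involves neither induction nor partitions. For $n$ a power of $2$, the $n$ exterior powers of the standard module have odd dimension, and their direct sum is the regular module for $P$. They therefore supply $n$ distinct characters of odd degree on each side of the correspondence. Column orthogonality at an $n$-cycle shows that there are no others.

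\medskip

The character identity behind this argument is known. The character of the exterior algebra is the sum of the hook characters, whose values were found by Regev \cite{R}; a computation through exterior algebras is due to Wildon (see \cite[Section 3]{L}). Malle and Zalesski \cite[Section 6]{MZ} observed that this sum restricts to the regular character of $P$ when $n$ is a power of $2$. Closest to our argument is work of Lindzey \cite[Section 4]{L}, who combined Regev's formula with the Delsarte--Hoffman bound to reprove one consequence of (ii): a non-trivial hook character of $\fS_{2^k}$ does not contain $1_P$. As far as we know, it has not been noticed that the identity gives the whole of (ii), bijectivity included.

For part (i) we use the bijection of Giannelli, Kleshchev, Navarro and Tiep \cite[Theorem 4.3]{GKNT}, which is defined by successive removal of hooks (see also \cite{APS,GMT}). Neither this map nor the combinatorial facts behind it are new. We prove those facts directly in a few lines, so that no enumeration of odd-degree characters has to be quoted. The version of the bijection defined in \cite{G} follows as well (Remark \ref{rem}).

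\section{Preliminaries}

\subsection{Characters of odd degree}
A character of odd degree has an irreducible constituent of odd degree. For a $2$-group such a constituent is linear, since irreducible degrees divide the group order. We also need a standard congruence.

\begin{lemma}\label{lem:parity}
If $\chi\in\Irr(\fS_n)$ and $g\in\fS_n$ has $2$-power order, then $\chi(g)$ is an integer congruent to $\chi(1)$ modulo $2$.
\end{lemma}

\begin{proof}
Characters of $\fS_n$ are integer-valued. Modulo a maximal ideal containing $2$ in the ring of algebraic integers, every root of unity of $2$-power order equals $1$, and $\chi(g)$ is a sum of $\chi(1)$ such roots.
\end{proof}

\subsection{Sylow $2$-subgroups of $\fS_n$}\label{sec:syl}
Write $n=2^{k_1}+\cdots+2^{k_t}$ with $k_1>\cdots>k_t\geq0$. The $2$-part of $n!$ is $2^{n-t}$, so $\fS_{2^{k_1}}\times\cdots\times\fS_{2^{k_t}}$ has odd index in $\fS_n$. By Sylow's theorem, any Sylow $2$-subgroup $P$ of $\fS_n$ thus has the form
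\begin{equation}\label{eq:P}
P=P_1\times\cdots\times P_t,
\end{equation}
where $\{1,\ldots,n\}=\Omega_1\sqcup\cdots\sqcup\Omega_t$, $|\Omega_i|=2^{k_i}$, and $P_i$ is a Sylow $2$-subgroup of $\Sym(\Omega_i)$. Again by Sylow's theorem, $P_i$ contains a $2^{k_i}$-cycle. Hence the $\Omega_i$ are the orbits of $P$. Since their sizes are distinct, the ordered decomposition \eqref{eq:P} is determined by $P$.

\subsection{Partitions and hooks}\label{sec:hooks}
The two textbook facts recalled here are needed only for part (i) of Theorem \ref{thmA}. We write $\chi^\lambda$ for the irreducible character labelled by a partition $\lambda$, with $\chi^\varnothing(1)=1$. An \emph{$m$-hook} means a rim hook with $m$ nodes.

The first fact is the Murnaghan--Nakayama rule \cite[2.4.7]{JK}, in the case of an $m$-cycle $c\in\fS_n$:
\begin{equation}\label{eq:MN}
\chi^\lambda(c)=\sum_h(-1)^{\ell(h)}\chi^{\lambda-h}(1).
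\end{equation}
Here $h$ runs over the $m$-hooks of $\lambda$, $\ell(h)$ is the leg length of $h$, and $\lambda-h$ is the partition left after removing $h$.

The second is the description of hooks by $\beta$-numbers \cite[Section 2.7]{JK}. Pad $\lambda$ with zeros and put $B(\lambda)=\{\lambda_i-i : i\geq1\}$. This set contains all sufficiently negative integers and is bounded above. The $m$-hooks of $\lambda$ correspond to the integers $x$ with $x\notin B(\lambda)$ and $x+m\in B(\lambda)$. Removing the hook replaces $x+m$ by $x$, and its leg length is the number of elements of $B(\lambda)$ strictly between $x$ and $x+m$. Likewise, adding an $m$-hook to $\mu$ amounts to replacing some $x\in B(\mu)$ by $x+m\notin B(\mu)$.

\section{Canonical bijections}

We treat powers of $2$ first.

\begin{teo}\label{thm:power}
Let $n=2^k$ with $k\geq0$, and let $P$ be a Sylow $2$-subgroup of $\fS_n$. For each $\chi\in\Irr_{2'}(\fS_n)$, the restriction $\chi\res_P$ has exactly one linear constituent $\Phi_P(\chi)$, and it has multiplicity one. The map $\Phi_P:\Irr_{2'}(\fS_n)\to\Lin(P)$ is bijective.
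\end{teo}

\begin{proof}
Let $c\in P$ be an $n$-cycle. Its centralizer, in $\fS_n$ and hence in $P$, is $\langle c\rangle$. Column orthogonality in the two groups gives
$$\sum_{\chi\in\Irr(\fS_n)}|\chi(c)|^2=n=\sum_{\theta\in\Irr(P)}|\theta(c)|^2.$$
Each $\chi$ of odd degree contributes at least $1$ on the left, by Lemma \ref{lem:parity}, and each linear $\theta$ contributes $1$ on the right. Thus
\begin{equation}\label{eq:bound}
|\Irr_{2'}(\fS_n)|\leq n\qquad\text{and}\qquad|\Lin(P)|\leq n.
\end{equation}

Let $V\subset\mathbb{C}^n$ be the $\fS_n$-module of vectors with coordinate sum zero. Let $\psi_j$ be the character of $\bigwedge^jV$, and put $\psi=\psi_0+\cdots+\psi_{n-1}$. Since $\psi_j(g)$ is the $j$th elementary symmetric function of the eigenvalues of $g$ on $V$, we have
$$\psi(g)=\det\nolimits_V(1+g).$$
If $1\neq g\in P$, then $g$ has a cycle of even length. The vector with entries alternately $1$ and $-1$ along this cycle, and $0$ elsewhere, lies in $V$ and is negated by $g$. So $\psi(g)=0$. As $\psi(1)=2^{n-1}=|P|$, we see that $\psi\res_P$ is the regular character of $P$. In particular it contains each linear character exactly once.

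Each degree $\psi_j(1)=\binom{n-1}{j}$ is odd, because in $\mathbb{F}_2[x]$
$$(1+x)^{n-1}=\frac{1+x^n}{1+x}=1+x+\cdots+x^{n-1}.$$
So for $0\leq j<n$ we can take an irreducible constituent $\chi_j$ of $\psi_j$ of odd degree, and a linear constituent $\phi_j$ of $\chi_j\res_P$. Since $\phi_j$ occurs only once in $\psi\res_P$, it occurs once in $\chi_j\res_P$ and does not occur in $\chi_i\res_P$ for $i\neq j$. Hence the $\chi_j$ are pairwise distinct, and so are the $\phi_j$. By \eqref{eq:bound},
$$\Irr_{2'}(\fS_n)=\{\chi_0,\ldots,\chi_{n-1}\}\quad\text{and}\quad\Lin(P)=\{\phi_0,\ldots,\phi_{n-1}\}.$$
Therefore $\phi_j$ is the only linear constituent of $\chi_j\res_P$, and $\chi_j\mapsto\phi_j$ is a bijection.
\end{proof}

To pass to arbitrary $n$ we use the following known lemma. Part (b) appears in \cite[Section 4]{GKNT}, and is a special case of a theorem of Bessenrodt \cite{B} comparing addable and removable hooks.

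\begin{lemma}\label{lem:hooks}
Let $0\leq r<m$.
\begin{enumerate}
\item[(a)] A partition of $m+r$ has at most one $m$-hook.
\item[(b)] If $\mu$ is a partition of $r$ and $0\leq j<m$, there is exactly one way to add to $\mu$ an $m$-hook of leg length $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be any partition of $r$ and put $B=B(\mu)$. As $\mu$ is too small to have an $m$-hook,
\begin{equation}\label{eq:core}
y+m\in B\ \Longrightarrow\ y\in B.
\end{equation}

(a) A partition $\lambda$ of $m+r$ with an $m$-hook satisfies $B(\lambda)=(B\smallsetminus\{x\})\cup\{x+m\}$ for some such $\mu$ and some $x$. If $y\neq x$ and $y+m\in B(\lambda)$, then $y+m\in B$, so $y\in B(\lambda)$ by \eqref{eq:core}. Thus the hook at $x$ is the only one.

(b) Put $f(x)=|B\cap\{x,\ldots,x+m-1\}|$. By \eqref{eq:core}, the difference $f(x)-f(x+1)$ is $1$ if $x\in B$ and $x+m\notin B$, and is $0$ otherwise. So $f$ drops precisely where an $m$-hook can be added, and the leg length of that hook is $f(x+1)$. Now $f(x)=m$ for $x\ll0$ and $f(x)=0$ for $x\gg0$, so $f$ drops from $j+1$ to $j$ exactly once.
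\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Keep the notation of Section \ref{sec:syl}, and let $\cO(n)$ be the set of partitions $\lambda$ of $n$ with $\chi^\lambda(1)$ odd. Put $m=2^{k_1}$, so that $n-m<m$, and let $c\in\fS_n$ be an $m$-cycle. By Lemma \ref{lem:parity}, equation \eqref{eq:MN} and Lemma \ref{lem:hooks}(a), a partition $\lambda$ of $n$ lies in $\cO(n)$ if and only if it has an $m$-hook $h$, necessarily unique, and $\lambda-h\in\cO(n-m)$. By Lemma \ref{lem:hooks}(b), the map
$$\cO(n)\longrightarrow\{0,\ldots,m-1\}\times\cO(n-m),\qquad\lambda\longmapsto(\ell(h),\lambda-h),$$
is therefore a bijection. Iterating, we obtain a bijection
\begin{equation}\label{eq:legs}
\cO(n)\longrightarrow\prod_{i=1}^t\{0,\ldots,2^{k_i}-1\},\qquad\lambda\longmapsto(j_1,\ldots,j_t),
\end{equation}
where $j_i$ is the leg length of the $2^{k_i}$-hook removed at step $i$.

The case $t=1$ shows that $\cO(2^k)$ consists of the partitions $(2^k-j,1^j)$ with $0\leq j<2^k$. So Theorem \ref{thm:power}, applied to $P_i\leq\Sym(\Omega_i)$, shows that
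$$j\longmapsto\phi_{i,j}:=\Phi_{P_i}\big(\chi^{(2^{k_i}-j,1^j)}\big)$$
is a bijection from $\{0,\ldots,2^{k_i}-1\}$ onto $\Lin(P_i)$. Define
$$(\chi^\lambda)^*=\phi_{1,j_1}\times\cdots\times\phi_{t,j_t}.$$
By \eqref{eq:P} and \eqref{eq:legs}, this is a bijection from $\Irr_{2'}(\fS_n)$ onto $\Lin(P)$.

No choice enters the definition. The hook removed at each step is unique, and the factors $P_i$ are determined by $P$. The labelling of $\Irr(\Sym(\Omega_i))$ by partitions does not depend on a numbering of $\Omega_i$, since renumbering acts by an inner automorphism. In particular, replacing $P$ by a conjugate $P^g$ replaces $\chi^*$ by $(\chi^*)^g$. This proves (i). If $t=1$, then $\chi^*=\Phi_P(\chi)$, and (ii) follows from Theorem \ref{thm:power}.
\end{proof}

\begin{remark}\label{rem}
The bijection in \cite{G} lists $\cO(n)$ in decreasing dictionary order, lists the tuples $(j_1,\ldots,j_t)$ in increasing lexicographic order, and sends the $s$th partition to the character $\phi_{1,j_1}\times\cdots\times\phi_{t,j_t}$ given by the $s$th tuple. This needs only Theorem \ref{thm:power} and the fact that the two lists have the same length, which follows from \eqref{eq:legs}. So we have also proved Theorem \ref{thmA} for that map. The map defined by leg lengths has the further property, shown in \cite[Theorem 4.3]{GKNT} and not used here, that $\chi^*$ is a constituent of $\chi\res_P$ for every $n$.
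\end{remark}

\begin{example}
For $n=6$ we remove a $4$-hook and then a $2$-hook. The bijection \eqref{eq:legs} is given by the following table, whose entries are the elements of $\cO(6)$.
$$\begin{array}{c|cccc}
 & j_1=0 & j_1=1 & j_1=2 & j_1=3\\ \hline
j_2=0 & (6) & (3,3) & (2^2,1^2) & (2,1^4)\\
j_2=1 & (5,1) & (4,2) & (2^3) & (1^6)
\end{array}$$
For instance, $(3,3)$ has a $4$-hook of leg length $1$, whose removal leaves $(2)$. Hence $(\chi^{(3,3)})^*=\Phi_{P_1}(\chi^{(3,1)})\times 1_{P_2}$.
\end{example}

\end{document}
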